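# A short proof of the Sefidgaran–Tchamkerten theorems on computing a function of correlated sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders observe correlated sources $X$ and $Y$, and a receiver with side information $Z$ must compute $f(X,Y,Z)$. Sefidgaran and Tchamkerten gave an inner bound on the rate region and showed that it is tight for partially invertible functions and for conditionally independent sources. We prove these results from scratch, including the cardinality bounds. Achievability is the random binning proof of the Slepian–Wolf theorem with one extra filter at the decoder. The converses all follow from one operation that turns a code with small error into an auxiliary variable with no error. We use only elementary entropy inequalities, the weak law of large numbers and linear algebra.

## 1. The theorems

All alphabets are finite and logarithms are binary. Let $(X,Y,Z)\sim p$ and $F=f(X,Y,Z)$. We delete letters of probability zero from the alphabets $\mathcal X,\mathcal Y,\mathcal Z$; the joint law $p$ may still have zeros. Bold letters denote blocks of length $n$, and $(\mathbf X,\mathbf Y,\mathbf Z)$ is i.i.d. with law $p$.

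A *code* with rates $(R_X,R_Y)$ has messages $A=\varphi_X(\mathbf X)$ and $B=\varphi_Y(\mathbf Y)$, taking at most $2^{nR_X}$ and $2^{nR_Y}$ values. Its decoder estimates the whole block $\mathbf F$ from $(A,B,\mathbf Z)$. The *rate region* $\mathcal R$ is the closure of the set of rate pairs at which the error probability can be made to tend to $0$ as $n\to\infty$.

**Graphs.** Suppose $F=k(Y,S)$ almost surely, for some random variable $S$. The *characteristic graph* $G_{Y|S}$ on $\mathcal Y$ joins $y$ and $y'$ if, for some $s$,
$$p(y,s)\,p(y',s)>0\quad\text{and}\quad k(y,s)\ne k(y',s).$$
The graph $G_{X|S}$ is defined likewise.

Call $W$ an *independent-set variable* for a graph on $\mathcal Y$ if each support $\{y:p(y,w)>0\}$ is an independent set. Different values $w$ may have the same support. This is the multiset condition $Y\in W\in\mathrm M(\Gamma(G))$ of [1]. We label each value by its support, since discarding unused elements of a label preserves independence and changes no information quantity.

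**Rates.** A *test pair* $(V,W)$ has joint law $p(x,y,z)\,p(v|x)\,p(w|y)$. Equivalently, $V-X-(Y,W,Z)$ and $(V,X,Z)-Y-W$ are Markov chains. Let $\mathcal P(V,W)$ be the set of rate pairs with
$$
\begin{aligned}
R_X&\ge r_1:=I(V;X|W,Z),\\
R_Y&\ge r_2:=I(W;Y|V,Z),\\
R_X+R_Y&\ge r_{12}:=I(V;X|Z)+I(W;Y|V,Z).
\end{aligned}
$$
The Markov chains give
$$
\begin{aligned}
r_1&=H(V|W,Z)-H(V|X),\\
r_2&=H(W|V,Z)-H(W|Y),\\
r_{12}&=H(V,W|Z)-H(V|X)-H(W|Y)=I(X,Y;V,W|Z).
\end{aligned}\tag{1}
$$
In particular, the definition is symmetric in the two encoders.

**Theorem 1** (inner bound; [1, Theorem 1]).

(a) *For a test pair, the following are equivalent. We call such a pair* admissible.

- (G1) *$V$ and $W$ are independent-set variables for $G_{X|Y,Z}$ and $G_{Y|V,Z}$ respectively.*
- (G2) *$W$ and $V$ are independent-set variables for $G_{Y|X,Z}$ and $G_{X|W,Z}$ respectively.*
- (D) *$H(F|V,W,Z)=0$.*

(b) *$\mathcal P(V,W)\subseteq\mathcal R$ for every admissible pair.*

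(c) *The union of these sets is unchanged if we require $|\mathcal V|\le|\mathcal X|+1$ and $|\mathcal W|\le|\mathcal Y|+1$.*

As usual, achievability of a boundary point means membership in the closed region $\mathcal R$.

**Theorem 2** (partially invertible functions; [1, Theorem 4]). *Suppose $X$ is a function of $(F,Z)$. Then $\mathcal R$ is the closure of the set of pairs satisfying*
$$R_X\ge H(X|W,Z),\qquad R_Y\ge I(Y;W|X,Z),\qquad R_X+R_Y\ge H(X|Z)+I(Y;W|X,Z)$$
*for some independent-set variable $W$ for $G_{Y|X,Z}$ with $W-Y-(X,Z)$ and $|\mathcal W|\le|\mathcal Y|+1$.*

These three inequalities describe $\mathcal P(X,W)$.

The *conditional graph entropy* $H_G(Y|S)$ is the infimum of $I(Y;W|S)$ over independent-set variables $W$ for $G_{Y|S}$ with $W-Y-S$.

**Theorem 3** (outer bound and independent sources; [1, Corollary 1 and Theorem 3]). *Every pair in $\mathcal R$ satisfies*
$$R_X\ge H_G(X|Y,Z),\qquad R_Y\ge H_G(Y|X,Z),\qquad R_X+R_Y\ge H_G(X,Y|Z).$$
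*If $X$ and $Y$ are independent given $Z$, the first two inequalities describe $\mathcal R$.*

## 2. Earlier proofs and what is new

The theorems are due to Sefidgaran and Tchamkerten [1], and extend the single-source theorem of Orlitsky and Roche [2]. The contribution here is the proof.

**Earlier achievability proofs.** The proof in [1] invokes the Berger–Tung scheme [3], run with robust typicality. The textbook analysis of that scheme uses a covering lemma, the Markov lemma and a mutual packing lemma [4, Chapter 12]. Later proofs replace these by other tools:

- output statistics of random binning [5];
- stochastic encoders and decoders, analysed by Jensen's inequality [6];
- soft covering [7];
- convex splitting and position-based decoding [8];
- the Poisson matching lemma and its refinements [9, 10].

The last approach is the shortest I know. Li and Anantharam [9] obtain the Berger–Tung bound from a generalized matching lemma and a weighted list of guesses. Alternatively, one can apply the basic matching lemma twice to reach a corner of $\mathcal P(V,W)$, and then time-share between the corners. In both versions, the encoder and decoder run coupled exponential races. A lemma controls the decoder's race conditionally on the winner of the encoder's race.

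**Earlier converses.** For Theorem 2, [1] uses the Berger–Yeung rate-distortion theorem [11], extended to side information and to distortions that depend on both sources. A second proof there uses the theory of Jana and Blahut [12]. Theorem 3 is derived from Tung's outer bound [3], or from [2]. The usual rate-distortion converse produces an auxiliary variable with small distortion. A compactness or continuity argument is then needed to reach the exact condition (D).

**What is new.** There are two simplifications, which to my knowledge have not been used for these theorems.

1. *A fixed threshold replaces the decoder's race* (Section 3). The decoder discards every word whose clock exceeds a constant. This filter is independent of the sources, so the error analysis is three first-moment counts. It needs no covering, Markov, packing or matching lemma, and no time sharing or elimination of auxiliary rates.

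2. *A repair replaces the passage to zero distortion* (Section 4). We reveal a source letter whenever the other coordinates of the block make an error possible. This gives an exactly admissible auxiliary variable at every blocklength, and it proves all the converses without rate-distortion theory or limits of auxiliary variables.

**Borrowed ideas.** Sampling by an exponential race is the Gumbel-max trick, used for coding theorems by Li and El Gamal [13]. Sampling with shared randomness and then hashing against a receiver's list appears in Braverman and Rao [14], and a two-sender relative appears in [8]. The binning argument is Cover's [15].

The variable $U$ and the chain-rule steps in Section 4 follow Wyner–Ziv [16] and Berger–Yeung [11]. The repair combines the accounting behind Fano's inequality with variation of a single coordinate, a device familiar from Han and Kobayashi [17]. The cardinality argument is the linear-programming form of Carathéodory's theorem.

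The one-shot methods above also give refined finite-blocklength bounds, which we do not attempt.

## 3. Achievability: Theorem 1(b)

In Sections 3 and 4, "admissible" means (D). Its equivalence with the graph conditions is checked in Section 5.

We use one fact about exponential variables. Let $q$ be a probability distribution on a finite set, and let the *clocks* $\sigma_u$ be independent exponentials of mean $1$. The *winner* is the $u$ that minimizes $\sigma_u/q(u)$, where division by $0$ gives $\infty$. Let $T$ be the minimum value. Then
$$
\Pr(u\text{ wins},\,T>t)=\int_t^\infty q(u)e^{-q(u)r}\prod_{u'\ne u}e^{-q(u')r}\,dr=q(u)e^{-t}.\tag{2}
$$
So the winner has law $q$, and $T$ is exponential of mean $1$.

Fix an admissible pair and write $F=g(V,W,Z)$. Since $\mathcal R$ is closed, we may assume that for some $\delta>0$,
$$R_X>r_1+2\delta,\qquad R_Y>r_2+2\delta,\qquad R_X+R_Y>r_{12}+3\delta.$$
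Put $L=\lfloor2^{nR_X}\rfloor$ and $M=\lfloor2^{nR_Y}\rfloor$. On blocks, $p$ denotes the product law.

**Encoders.** Give each word $\mathbf v\in\mathcal V^n$ a clock $\sigma_{\mathbf v}$ and a uniformly random bin in $\{1,\dots,L\}$. Give each $\mathbf w\in\mathcal W^n$ a clock $\tau_{\mathbf w}$ and a uniformly random bin in $\{1,\dots,M\}$. These choices are independent of each other and of the sources. The encoders send the bins of
$$
\mathbf V=\arg\min_{\mathbf v}\frac{\sigma_{\mathbf v}}{p(\mathbf v|\mathbf X)},\qquad
\mathbf W=\arg\min_{\mathbf w}\frac{\tau_{\mathbf w}}{p(\mathbf w|\mathbf Y)}.
$$
Given the sources, the two races are independent. By (2), $(\mathbf V,\mathbf W,\mathbf X,\mathbf Y,\mathbf Z)$ is therefore exactly i.i.d. with the law of $(V,W,X,Y,Z)$. In particular, $F_i=g(V_i,W_i,Z_i)$ for all $i$ almost surely. It suffices to recover $(\mathbf V,\mathbf W)$.

**Decoder.** Set
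$$\alpha=2^{-n(H(V|X)-\delta)},\qquad \beta=2^{-n(H(W|Y)-\delta)},$$
$$N_1=2^{n(H(V|W,Z)+\delta)},\qquad N_2=2^{n(H(W|V,Z)+\delta)},\qquad N_{12}=2^{n(H(V,W|Z)+\delta)}.$$
Call $(\mathbf v,\mathbf w)$ a *candidate* if
$$p(\mathbf v,\mathbf w|\mathbf Z)\ge 1/N_{12},\qquad p(\mathbf v|\mathbf w,\mathbf Z)\ge 1/N_1,\qquad p(\mathbf w|\mathbf v,\mathbf Z)\ge 1/N_2,\tag{3}$$
and
$$\sigma_{\mathbf v}\le\alpha,\qquad\tau_{\mathbf w}\le\beta.\tag{4}$$
The decoder looks for a unique candidate in the two received bins.

**The true pair is a candidate with probability tending to $1$.** For (3), this is the weak law of large numbers. For (4), write $\sigma_{\mathbf V}=T\,p(\mathbf V|\mathbf X)$, where $T$ is exponential of mean $1$ by (2). The weak law then gives $\frac1n\log\sigma_{\mathbf V}\to-H(V|X)$ in probability. The same argument applies to $\tau_{\mathbf W}$.

**There are few candidates.** A fixed $\mathbf v$ passes (4) with probability $1-e^{-\alpha}\le\alpha$, and a fixed $\mathbf w$ with probability at most $\beta$. We count candidates without excluding the true pair.

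- Given $(\mathbf W,\mathbf Z)$, at most $N_1$ pairs $(\mathbf v,\mathbf W)$ satisfy (3). The clocks $\sigma$ are independent of $(\mathbf W,\mathbf Z)$, which depends only on the sources and $\tau$. So the expected number of candidates $(\mathbf v,\mathbf W)$ is at most $\alpha N_1$.
- Symmetrically, the expected number of candidates $(\mathbf V,\mathbf w)$ is at most $\beta N_2$.
- Given $\mathbf Z$, at most $N_{12}$ pairs satisfy (3). Since $\sigma$, $\tau$ and $\mathbf Z$ are independent, the expected total number of candidates is at most $\alpha\beta N_{12}$.

The bins are independent of the sources and clocks, which determine the candidates and the true pair. A false candidate therefore lies in the received bins with probability $1/L$, $1/M$ or $1/(LM)$, according as only its first word, only its second word, or both words are wrong. By (1), the probability that some false candidate does so is at most
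$$
\frac{\alpha N_1}{L}+\frac{\beta N_2}{M}+\frac{\alpha\beta N_{12}}{LM}
=\frac{2^{n(r_1+2\delta)}}{L}+\frac{2^{n(r_2+2\delta)}}{M}+\frac{2^{n(r_{12}+3\delta)}}{LM}\longrightarrow0 .
$$
Thus the error probability, averaged over clocks and bins, tends to $0$. For each $n$, fix clocks and bins that do at least as well as the average. This gives deterministic codes. ∎

## 4. The converse: repairing a code

Fix a code of length $n$, with rates $(R_X,R_Y)$ and error probability $\varepsilon$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of the sources. Realize $(X,Y,Z)$ as $(X_J,Y_J,Z_J)$. A subscript $-j$ deletes coordinate $j$. The *context*
$$C=(J,\mathbf X_{-J},\mathbf Y_{-J},\mathbf Z_{-J})$$
is independent of $(X,Y,Z)$.

Call a context *bad* if inserting some triple of positive probability at position $J$ makes the code err. Let $p_*$ be the least positive value of $p(x,y,z)$. By independence, $\varepsilon\ge p_*\Pr(C\text{ is bad})$. With a new symbol $*$, define
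$$
(X^\circ,Y^\circ)=\begin{cases}(X,Y)&\text{if $C$ is bad},\\(*,*)&\text{otherwise},\end{cases}
\qquad\qquad \eta=H(X^\circ,Y^\circ).
$$
This pair lies in a fixed finite alphabet and equals $(*,*)$ with probability at least $1-\varepsilon/p_*$. Hence
$$\eta\to0\quad\text{as }\varepsilon\to0,\text{ uniformly in }n.\tag{5}$$
Finally, put
$$U=(J,B,\mathbf X_{-J},\mathbf Z_{-J}),\qquad W=(U,Y^\circ).$$

**Proposition 4.** *The pair $(X,W)$ is admissible, and $R_Y+\eta\ge I(Y;W|X,Z)$. If $X$ is a function of $(F,Z)$, then $(R_X+\eta,R_Y+\eta)\in\mathcal P(X,W)$.*

*Proof.* The variable $W$ is a function of $(Y,C)$, and $C$ is independent of $(X,Y,Z)$. So $W-Y-(X,Z)$, and $(X,W)$ is a test pair.

Next, $(X,W,Z)$ determines $F$. If $Y^\circ\ne *$, evaluate $f(X,Y^\circ,Z)$. If $Y^\circ=*$, the decoder is correct. We can run it, because $(U,X,Z)$ is equivalent to $(J,B,\mathbf X,\mathbf Z)$ and $\mathbf X$ determines $A$. Its $J$th output is $F$. This proves admissibility.

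Since $B$ is a function of $\mathbf Y$,
$$
\begin{aligned}
H(B|\mathbf X,\mathbf Z)&=H(\mathbf Y|\mathbf X,\mathbf Z)-H(\mathbf Y|B,\mathbf X,\mathbf Z)\\
&\ge nH(Y|X,Z)-\sum_jH(Y_j|B,\mathbf X,\mathbf Z)\\
&=nI(Y;U|X,Z)\\
&\ge nI(Y;W|X,Z)-n\eta .
\end{aligned}\tag{6}
$$
The left side is at most $nR_Y$, which proves the bound on $R_Y$.

Now suppose $X$ is a function of $(F,Z)$. Then $(J,A,B,\mathbf Z,X^\circ)$ determines $X$: either $X^\circ=X$, or the decoder supplies $F$. Hence
$$H(\mathbf X|A,B,\mathbf Z)\le nH(X|J,A,B,\mathbf Z)\le n\eta.$$
Since $H(A)\le nR_X$, it follows that
$$n(R_X+\eta)\ge H(\mathbf X|B,\mathbf Z).\tag{7}$$
The bound on $R_X$ follows from (7) and
$$H(\mathbf X|B,\mathbf Z)\ge\sum_jH(X_j|\mathbf X_{-j},B,\mathbf Z)=nH(X|U,Z)\ge nH(X|W,Z).$$
For the sum rate, add $nR_Y\ge H(B|\mathbf Z)$ to (7):
$$n(R_X+R_Y+\eta)\ge H(\mathbf X,B|\mathbf Z)=nH(X|Z)+H(B|\mathbf X,\mathbf Z).$$
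By (6), $R_X+R_Y+2\eta\ge H(X|Z)+I(Y;W|X,Z)$. ∎

## 5. Graphs and cardinalities

**Lemma 5.** *Suppose $F=k(Y,S)$ and $W-Y-S$. Then $W$ is an independent-set variable for $G_{Y|S}$ if and only if $H(F|W,S)=0$.*

*Proof.* We have $p(w,y,s)=p(w|y)p(y,s)$. So both conditions say that $k(y,s)=k(y',s)$ whenever $p(w,y,s)\,p(w,y',s)>0$. ∎

**Proof of Theorem 1(a).** By Lemma 5 with the encoders exchanged, the first half of (G1) says that $H(F|V,Y,Z)=0$. When this holds, $G_{Y|V,Z}$ is defined, and Lemma 5 identifies the second half with (D). Moreover, (D) implies the first half, because
$$H(F|V,Y,Z)=H(F|V,W,Y,Z)\le H(F|V,W,Z).$$
Thus (G1) is equivalent to (D). By symmetry, so is (G2). ∎

**Proof of Theorem 1(c).** Let $(V,W)$ be admissible, with every value of $W$ having positive probability. We keep $V$ and reweight the values of $W$. Consider the vectors $\lambda=(\lambda_w)\ge0$ that satisfy the $|\mathcal Y|+1$ equations
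$$\sum_w\lambda_w\,p(y|w)=p(y)\quad(y\in\mathcal Y),\qquad\sum_w\lambda_w\,I(V;X|Z,W=w)=r_1 .$$
Summing over $y$ gives $\sum_w\lambda_w=1$. So these vectors form a polytope, and it contains the law of $W$.

Each $\lambda$ defines a test pair $(V,W')$ through the channel $p'(w|y)=\lambda_wp(y|w)/p(y)$. The variable $W'$ has law $\lambda$. Given $W'=w$, the law of $(V,X,Y,Z)$ is $p(y|w)p(v,x,z|y)$, the same as given $W=w$. Hence $(V,W')$ satisfies (D), and its rate bounds are
$$r_1'=r_1,\qquad r_2'=H(Y|V,Z)-\sum_w\lambda_wH(Y|V,Z,W=w),\qquad r_{12}'=I(V;X|Z)+r_2'.$$

Choose a vertex of the polytope that minimizes the affine function $r_2'$. Then $r_2'\le r_2$, so $\mathcal P(V,W')\supseteq\mathcal P(V,W)$. A vertex has at most $|\mathcal Y|+1$ nonzero coordinates. Otherwise the homogeneous equations would have a nonzero solution supported on those coordinates, and we could move along it in both directions.

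We have reduced $W$ to at most $|\mathcal Y|+1$ values without changing $V$. Now exchange the encoders and reduce $V$ without changing $W'$. ∎

## 6. The rate regions

**Proof of Theorem 2.** By Lemma 5, $(X,W)$ is admissible exactly when $W-Y-(X,Z)$ and $W$ is an independent-set variable for $G_{Y|X,Z}$. So Theorem 1(b), with $V=X$, shows that the stated region lies in $\mathcal R$.

Conversely, take codes of rates $(R_X,R_Y)$ with $\varepsilon\to0$. For each code, Proposition 4 gives an admissible pair $(X,W)$ with $(R_X+\eta,R_Y+\eta)\in\mathcal P(X,W)$. The reduction of $W$ in Section 5 keeps $V=X$ and gives $|\mathcal W|\le|\mathcal Y|+1$. By (5), $(R_X,R_Y)$ lies in the stated closure. ∎

**Proof of Theorem 3.** Proposition 4 and Lemma 5 give $R_Y+\eta\ge H_G(Y|X,Z)$ for every code and every $f$. With (5), this proves the bound on $R_Y$. The bound on $R_X$ is symmetric. For the sum rate, apply the bound on $R_Y$ to the problem whose first source is constant and whose second source is $(X,Y)$, with message $(A,B)$.

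Now let $X$ and $Y$ be independent given $Z$. Take any $V$ and $W$ allowed in the definitions of $H_G(X|Y,Z)$ and $H_G(Y|X,Z)$, and combine their channels into a test pair. Suppose $(v,w,x,y,z)$ and $(v,w,x',y',z)$ both have positive probability. Conditional independence gives $p(x',y,z)>0$, so the two independent-set conditions give
$$f(x,y,z)=f(x',y,z)=f(x',y',z).$$
Thus (D) holds. Also, $(V,X)$ and $(W,Y)$ are independent given $Z$, so
$$r_1=I(V;X|Z)=I(V;X|Y,Z),\qquad r_2=I(W;Y|X,Z),\qquad r_{12}=r_1+r_2 .$$
Apply Theorem 1(b), and let $V$ and $W$ approach their respective infima. ∎

**Remark (the implicit outer bound).** Theorem 2 of [1] is a non-explicit outer bound, used there to derive the explicit one. We did not need it, but the same repair gives it up to closure. In the setting of Section 4, take
$$K=(J,\mathbf X_{<J},\mathbf Y_{<J},\mathbf Z_{-J}),\qquad V=(K,A,X^\circ),\qquad W=(K,B,Y^\circ).$$
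Then $(V,W,Z)$ determines $F$. Since $V$ is a function of $(X,C)$ and $W$ is a function of $(Y,C)$, the chains $V-X-(Y,Z)$, $W-Y-(X,Z)$ and $(V,W)-(X,Y)-Z$ hold. The chain rule gives
$$I(X,Y;V|W,Z)\le I(X,Y;A|K,B,Z)+\eta=\tfrac1nI(\mathbf X,\mathbf Y;A|B,\mathbf Z)+\eta\le R_X+\eta .$$
Symmetrically, $I(X,Y;W|V,Z)\le R_Y+\eta$. As $K$ is independent of $(X,Y,Z)$, also
$$I(X,Y;V,W|Z)\le\tfrac1nI(\mathbf X,\mathbf Y;A,B|\mathbf Z)+\eta\le R_X+R_Y+\eta.$$
These are the conditions of that bound, with arbitrarily small slack $\eta$. The statement in [1] has no slack, and we do not claim that form. Theorems 1–3 above do not depend on this remark.
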